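\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}

\renewcommand*{\thesubsection}{\thesection\alph{subsection}}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\one}{\mathbf 1}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\EL}{EL}

\begin{document}

\title[Finite Kazhdan sets in Polish groups]{Finite Kazhdan sets, Bohr compactifications\\ and Bekka's conjecture for Polish groups}
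\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Property (T); finite Kazhdan sets; Polish groups; minimally almost periodic groups; Dirichlet's theorem}
\subjclass[2020]{22A25, 22D55, 37A15, 43A60, 54H11}

\begin{abstract}
Bekka conjectured in 2003 that a topological group with Property (T) has a finite Kazhdan set as soon as its Bohr compactification has one. Pestov found a non-metrizable counterexample. We show that the conjecture also fails for Polish groups, by constructing two Polish groups with Property (T) and trivial Bohr compactification in which no countable compact set is a Kazhdan set. The first group is connected, amenable and topologically generated by three elements. The second is a closed subgroup of $S_\infty$ with small invariant neighborhoods.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the difference between compact and finite Kazhdan sets. For locally compact groups, this difference is entirely accounted for by finite-dimensional unitary representations. We prove that this is no longer so for Polish groups, which include the standard infinite-dimensional examples of groups with Property~(T).

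\subsection{Kazhdan sets}
All topological groups below are Hausdorff, and \emph{representation} always means strongly continuous unitary representation.

\begin{definition}
Let $G$ be a topological group, $Q\subseteq G$ and $\kappa>0$. We call $(Q,\kappa)$ a \emph{Kazhdan pair}, and $Q$ a \emph{Kazhdan set}, if
\[
\sup_{g\in Q}\|\pi(g)\xi-\xi\|\ge\kappa\,\|\xi\|
\]
for every representation $\pi$ of $G$ without non-zero invariant vectors and every vector $\xi$. The group $G$ has \emph{Property (T)} if it has a compact Kazhdan set, and \emph{strong Property (T)} if it has a finite one.
\end{definition}

A general reference is \cite{BdHV}. The two properties already differ for the circle $\T=\R/\Z$. Being compact, $\T$ has Property (T). However, by Dirichlet's theorem on simultaneous approximation, there are non-trivial characters which are as close to $1$ as we wish on any given finite subset of $\T$.

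Among large groups, on the other hand, finite Kazhdan sets are common. Bekka \cite{Bek} showed that the unitary group of $\ell^2$, with the strong operator topology, has strong Property (T). Many Polish groups with Property (T) have been found since, notably by Tsankov \cite{Ts} and by Ibarluc\'ia \cite{Ib}, and the proofs typically produce finite Kazhdan sets.

\subsection{Bekka's conjecture}
Denote by $bG$ the Bohr compactification of $G$. The group $G$ is \emph{minimally almost periodic} if $bG$ is trivial, that is, if all finite-dimensional representations of $G$ are trivial. Since $G$ maps onto a dense subgroup of $bG$, strong Property (T) passes from $G$ to $bG$. The following converse is proved in \cite{Bek}.

\begin{theorem}[Bekka]\label{thm:bekka}
Let $G$ be a locally compact group with Property (T). Then $G$ has strong Property (T) if and only if $bG$ has. In particular, $G$ has strong Property (T) if it is minimally almost periodic.
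\end{theorem}

Bekka conjectured \cite[p.~512]{Bek} that local compactness is not needed here. In this generality the conjecture was disproved by Pestov \cite{Pe}. His counterexample lies between the direct sum and the direct product of countably many copies of an infinite simple Kazhdan group, and carries a topology defined by a chain of compact sets. It is separable and complete, but not metrizable. To our knowledge, the conjecture has remained undecided for metrizable groups, and in particular for Polish groups.

\subsection{Main results}
We give two Polish counterexamples, in which finite sets fail to be Kazhdan for different reasons. In the first one the reason is Dirichlet's theorem, as for $\T$, although the group has no non-trivial locally compact image.

\begin{theorem}\label{thm:A}
There exists a Polish group $G$ which has Property (T), is minimally almost periodic, and has no finite Kazhdan set. Moreover, $G$ can be chosen so that
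\begin{enumerate}
\item[\rm(1)] $G$ is connected, amenable, and topologically generated by three elements;
\item[\rm(2)] $G$ has an injective representation;
\item[\rm(3)] every continuous homomorphism from $G$ to a locally compact group is trivial.
\end{enumerate}
\end{theorem}

In the second one the reason is a dimension count. This group is pro-discrete, so it has small invariant neighborhoods and embeds as a closed subgroup in the unitary group of $\ell^2$.

\begin{theorem}\label{thm:B}
There exists a closed subgroup $G$ of $S_\infty$, with a neighborhood basis of the identity made of open normal subgroups, which has Property (T), is minimally almost periodic, and has no finite Kazhdan set. In fact, each finite subset of $G$ lies in an open subgroup of infinite index.
\end{theorem}

A convexity argument (Proposition \ref{prop:mazur}) shows that countable compact sets do no better than finite ones. So we obtain

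\begin{corollary}
Bekka's conjecture is false for Polish groups. The groups of Theorems \ref{thm:A} and \ref{thm:B} do not even have a countable compact Kazhdan set.
\end{corollary}

Both groups are semidirect products $A\rtimes H$ with $A$ abelian. Property (T) for $H$ is taken from Ibarluc\'ia \cite{Ib} in the first case, and from Ershov and Jaikin-Zapirain \cite{EJ} in the second.

\subsection{Structure of the paper}
In Section \ref{sec:prelim} we give a criterion for Property (T) in semidirect products (Lemma \ref{lem:T}) and we deal with countable compact sets. Theorem \ref{thm:A} is proved in Section \ref{sec:A}, and Theorem \ref{thm:B} in Section \ref{sec:B}; these two sections are independent. Section \ref{sec:open} lists some questions that our examples do not answer.

\section{Preliminary facts}\label{sec:prelim}

\subsection{Semidirect products}
Let $H$ be a topological group acting continuously by automorphisms on an abelian topological group $A$, written additively. We view $A$ and $H$ as subgroups of $A\rtimes H$. For $K\subseteq A$ and $m\ge1$, let $K^{[m]}$ be the set of all sums of at most $m$ elements of the form $h\cdot a$, with $h\in H$ and $a\in K$.

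The next lemma is a variant of the classical way of proving relative Property (T) through the spectral decomposition of an abelian normal subgroup; see \cite{Sh} and \cite{BdHV}.

\begin{lemma}\label{lem:T}
Let $(S,\kappa)$ be a Kazhdan pair for $H$, and let $K\subseteq A$. Assume that there exist $m\ge1$, $\beta>0$, an increasing sequence $(A_r)_{r\ge1}$ of compact subgroups of $A$ with dense union, and Radon probability measures $\nu_r$ on $A_r$ such that
\begin{enumerate}
\item[\rm(i)] the support of $\nu_r$ is contained in $K^{[m]}$;
\item[\rm(ii)] $\operatorname{Re}\int\chi\,d\nu_r\le1-\beta$ for every non-trivial character $\chi$ of $A_r$.
\end{enumerate}
Then $S\cup K$ is a Kazhdan set in $G=A\rtimes H$.
\end{lemma}

\begin{proof}
Let $\pi$ be a representation of $G$ without non-zero invariant vectors, let $\xi$ be a unit vector, and put $\delta:=\sup_{g\in S\cup K}\|\pi(g)\xi-\xi\|$. Let $\eta$ be the orthogonal projection of $\xi$ onto the space of $H$-invariant vectors. Applying the Kazhdan inequality for $H$ to $\xi-\eta$, we get $\|\xi-\eta\|\le\delta/\kappa$. Hence every element of $K$ moves $\eta$ by at most $\delta':=\delta(1+2/\kappa)$. As $\eta$ is $H$-invariant, every element of $K^{[m]}$ moves $\eta$ by at most $m\delta'$.

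Fix $r$, and write $\eta=\sum_\chi\eta_\chi$ for the orthogonal decomposition of $\eta$ along the characters of $A_r$. Let $P_r$ be the projection onto the $A_r$-invariant vectors. By (i) and (ii),
\[
(m\delta')^2\ge\int\|\pi(a)\eta-\eta\|^2\,d\nu_r(a)
=2\sum_\chi\Bigl(1-\operatorname{Re}\int\chi\,d\nu_r\Bigr)\|\eta_\chi\|^2
\ge2\beta\,\|\eta-P_r\eta\|^2 .
\]
Since $\bigcup_rA_r$ is dense in $A$, the $P_r$ decrease strongly to the projection $P$ onto the $A$-invariant vectors. As $A$ is normal in $G$, this projection commutes with $\pi(G)$. So $P\eta$ is invariant under both $A$ and $H$, and therefore $P\eta=0$. Letting $r\to\infty$, we obtain
\[
m\delta\,(1+2/\kappa)\ge\sqrt{2\beta}\,\|\eta\|\ge\sqrt{2\beta}\,(1-\delta/\kappa).
\]
Thus $\delta$ is bounded below by a positive constant depending only on $m$, $\beta$ and $\kappa$.
\end{proof}

\begin{fact}\label{fact:normal}
Assume that the elements $h\cdot a-a$, where $h\in H$ and $a\in A$, generate a dense subgroup of $A$. Then a continuous homomorphism from $A\rtimes H$ to a topological group is trivial as soon as it is trivial on $H$.
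\end{fact}

\begin{proof}
Its kernel is closed and normal, and $h\cdot a-a$ is the commutator of $h$ and $a$.
\end{proof}

\subsection{Countable compact sets}
Badea, Grivaux and Matheron \cite{BGM} used Mazur's theorem to show that rigidity sequences are not Kazhdan sets in $\Z$. The same device gives the following.

\begin{proposition}\label{prop:mazur}
In any topological group, every countable compact Kazhdan set contains a finite Kazhdan set.
\end{proposition}

\begin{proof}
Let $Q=\{g_1,g_2,\dots\}$ be compact, and assume that none of its finite subsets is Kazhdan. For each $n$, choose a representation $\pi_n$ without non-zero invariant vectors and a unit vector $\xi_n$ such that $u_n(g):=\|\pi_n(g)\xi_n-\xi_n\|^2$ is at most $1/n$ for $g=g_1,\dots,g_n$. The functions $u_n$ are continuous, bounded by $4$, and tend to $0$ pointwise on $Q$. So they tend to $0$ weakly in $C(Q)$.

Let $\ep>0$. By Mazur's theorem, some convex combination $u=\sum_n\lambda_nu_n$ satisfies $\sup_Qu<\ep^2$. The representation $\pi=\bigoplus_n\pi_n$ has no non-zero invariant vector, and the unit vector $\xi=\bigoplus_n\sqrt{\lambda_n}\,\xi_n$ satisfies $\|\pi(g)\xi-\xi\|^2=u(g)$. Hence $Q$ is not Kazhdan.
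\end{proof}

\section{A connected counterexample}\label{sec:A}

In this section, $X=[0,1)$ is equipped with Lebesgue measure $\mu$, and $H=\Aut(X,\mu)$ is the Polish group of measure-preserving automorphisms with the weak topology. Thus $h_n\to h$ means that $\mu(h_nE\,\triangle\,hE)\to0$ for every measurable set $E$. We use the following known results.

\begin{theorem}\label{thm:aut}
The group $\Aut(X,\mu)$ has Property (T) \emph{\cite{Ib}}, is extremely amenable \emph{\cite{GP}}, is contractible \emph{\cite{Ke}}, and has a dense subgroup generated by two elements \emph{\cite{Pr}}.
\end{theorem}

The group $A$ will consist of functions $X\to\T$ which are approximated extremely well by functions with few values. It has to be large enough to be complete, and small enough for Dirichlet's theorem to apply to all its finite subsets.

\subsection{A group of almost simple functions}
For $t\in\T$, let $|t|$ be the distance from $t$ to $0$. Let $L^0$ be the group of all measurable maps $f:X\to\T$, up to null sets. It is complete for the invariant metric given by $|f|_1:=\int_X|f|\,d\mu$, which defines convergence in measure. A function is \emph{simple} if it takes finitely many values.

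For $j\ge0$, set
\[
m_j:=2^{2^j}\qquad\text{and}\qquad\ep_j:=\exp(-m_j^2).
\]
We have $m_{j+1}=m_j^2$ and $\ep_{j+1}\le\ep_j/2$, and also
\begin{equation}\label{eq:fast}
j^{\,km_j}\,\ep_j\to0\quad\text{as }j\to\infty,\qquad\text{for every }k\ge1 .
\end{equation}
Let $\Sigma_0:=\{0\}$ and, for $j\ge1$, let $\Sigma_j$ be the set of all $f\in L^0$ taking at most $m_j$ values. These sets are symmetric and increasing, and $\Sigma_j+\Sigma_j\subseteq\Sigma_{j+1}$. Define
\[
e_j(f):=\inf\bigl\{|f-s|_1\,;\ s\in\Sigma_j\bigr\}.
\]
Each $e_j$ is continuous on $L^0$. Moreover $e_j(-f)=e_j(f)\le e_0(f)=|f|_1$, and
\begin{equation}\label{eq:sub}
e_j(f+f')\le e_{j-1}(f)+e_{j-1}(f')\qquad\text{for }j\ge1 .
\end{equation}

\begin{definition}
Let $A$ be the set of all $f\in L^0$ with the following property: for each integer $c\ge0$, one has $e_j(f)\le\ep_{j+c}$ for all large enough $j$. For $c\ge0$, put
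\[
U_c:=\bigl\{f\in A\,;\ e_j(f)\le\ep_{j+c}\ \text{ for every }j\ge0\bigr\}.
\]
\end{definition}

Clearly $A$ contains all simple functions. If $j\ge1$ and if $e_{j-1}(f)$ and $e_{j-1}(f')$ are at most $\ep_{j+c+1}$, then $e_j(f+f')\le\ep_{j+c}$ by \eqref{eq:sub}. It follows that $A$ is a subgroup of $L^0$ and, since $e_0$ is subadditive, that $U_{c+2}+U_{c+2}\subseteq U_c$. The sets $U_c$ are symmetric and decrease to $\{0\}$. So they form a neighborhood basis of $0$ for a metrizable group topology on $A$, finer than that of $L^0$. From now on, $A$ carries this topology.

For $r\ge1$, let $A_r$ be the group of all functions which are constant on each dyadic interval of length $2^{-r}$.

\begin{lemma}\label{lem:A}
The following statements hold true.
\begin{enumerate}
\item[\rm(1)] On each $\Sigma_j$, the topologies of $A$ and $L^0$ coincide. In particular, $A_r$ is a compact subgroup of $A$ isomorphic to $\T^{2^r}$.
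\item[\rm(2)] The union of the groups $A_r$ is dense in $A$.
\item[\rm(3)] The group $A$ is Polish and connected.
\item[\rm(4)] The formula $h\cdot f:=f\circ h^{-1}$ defines a continuous action of $H$ on $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $f,f'\in\Sigma_j$ satisfy $|f-f'|_1\le\ep_{j+c}$. Then $e_i(f-f')\le\ep_{j+c}\le\ep_{i+c}$ for $i\le j$, and $e_i(f-f')=0$ for $i>j$. So $f-f'\in U_c$.

(2) Let $f\in A$ and $c\ge0$. Choose $j\ge1$ such that $e_i(f)\le\ep_{i+c+2}$ for all $i\ge j$, and then $s\in\Sigma_j$ with $|f-s|_1\le\ep_{j+c}$. For $i\le j$ we have $e_i(f-s)\le\ep_{i+c}$. For $i>j$, inequality \eqref{eq:sub} gives $e_i(f-s)\le e_{i-1}(f)\le\ep_{i+c}$. Hence $f-s\in U_c$, so simple functions are dense in $A$. Now any $s\in\Sigma_j$ is a limit in measure of dyadic step functions with values in the range of $s$, and this convergence takes place in $A$ by (1).

(3) By (1) and (2), $A$ is separable and connected. Let $(f_n)$ be a Cauchy sequence in $A$. It has a limit $f$ in $L^0$. For each $c$, choose $n_c$ such that $f_n-f_{n'}\in U_c$ whenever $n,n'\ge n_c$. Letting $n'\to\infty$, we get
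\begin{equation}\label{eq:cauchy}
e_j(f_n-f)\le\ep_{j+c}\qquad\text{for all }j\ge0\text{ and }n\ge n_c .
\end{equation}
Given $c$, take $n=n_{c+2}$. By \eqref{eq:sub} and \eqref{eq:cauchy}, we have $e_j(f)\le e_{j-1}(f_n)+\ep_{j+c+1}\le\ep_{j+c}$ for all large $j$. So $f\in A$, and \eqref{eq:cauchy} now says that $f_n\to f$ in $A$.

(4) Each $e_j$ is $H$-invariant, hence so are $A$ and the sets $U_c$. Let $h_n\to h$ in $H$ and $f_n\to f$ in $A$. Given $c$, choose a simple function $s$ with $f-s\in U_{c+4}$, and write
\[
h_n\cdot f_n-h\cdot f=h_n\cdot(f_n-f)+h_n\cdot(f-s)+(h_n\cdot s-h\cdot s)+h\cdot(s-f).
\]
We have $h_n\cdot s\to h\cdot s$ in measure, hence in $A$ by (1). So for large $n$ the four terms lie in $U_{c+4}$, and their sum lies in $U_c$.
\end{proof}

For the rest of this section, $G$ is the Polish group $A\rtimes H$.

\subsection{Property (T)}
Consider the circle
\[
K:=\bigl\{t\,\one_{[0,1/2)}\,;\ t\in\T\bigr\}\subseteq A .
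\]
Since $H$ acts transitively on the sets of measure $1/2$, the set $K^{[1]}$ contains $t\,\one_B$ for every $t\in\T$ and every $B$ with $\mu(B)=1/2$.

\begin{fact}\label{fact:half}
Let $N\ge2$ be even and let $k=(k_1,\dots,k_N)\in\Z^N\setminus\{0\}$. If $I$ is a uniformly chosen subset of $\{1,\dots,N\}$ with $N/2$ elements, then $\sum_{i\in I}k_i=0$ with probability at most $3/4$.
\end{fact}

\begin{proof}
If all the $k_i$ are equal, the sum never vanishes. Otherwise, fix $i,i'$ with $k_i\ne k_{i'}$. The sets $I$ containing exactly one of $i,i'$ form a proportion $N/(2N-2)\ge1/2$ of all sets. Exchanging $i$ and $i'$ splits them into pairs, and the two sums in a pair are different. So the sum is non-zero for at least half of these sets.
\end{proof}

\begin{proposition}\label{prop:TA}
The group $G$ has Property (T).
\end{proposition}

\begin{proof}
Let $N=2^r$, and let $C_1,\dots,C_N$ be the dyadic intervals of length $2^{-r}$. Let $\nu_r$ be the distribution of $t\sum_{i\in I}\one_{C_i}$, where $I$ is as in Fact \ref{fact:half} and $t$ is uniform in $\T$ and independent of $I$. The support of $\nu_r$ is a finite union of circles contained in $A_r\cap K^{[1]}$. The character of $A_r$ associated with $k\in\Z^N\setminus\{0\}$ has $\nu_r$-integral equal to the probability that $\sum_{i\in I}k_i=0$. So Lemma \ref{lem:T} applies with $m=1$ and $\beta=1/4$. If $S$ is a compact Kazhdan set in $H$, then $S\cup K$ is a compact Kazhdan set in $G$.
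\end{proof}

\subsection{Finite sets are not Kazhdan}
Here is the reason for the definition of $A$.

\begin{lemma}\label{lem:dir}
For any $f_1,\dots,f_k\in A$ and any $\ep>0$, there is an integer $n\ge1$ such that $|nf_i|_1<\ep$ for $i=1,\dots,k$.
\end{lemma}

\begin{proof}
For every large $j$, there are $s_1,\dots,s_k\in\Sigma_j$ with $|f_i-s_i|_1\le\ep_j$. Together, these functions take at most $km_j$ values. By Dirichlet's theorem, there is an integer $n$ with $1\le n\le j^{\,km_j}$ such that $|nt|\le1/j$ for each of these values $t$. Then
\[
|nf_i|_1\le|ns_i|_1+n\,|f_i-s_i|_1\le\frac1j+j^{\,km_j}\ep_j ,
\]
which is less than $\ep$ for large $j$, by \eqref{eq:fast}.
\end{proof}

For $n\ge1$, let $G$ act on $L^2(X,\mu)$ by
\[
\bigl(\pi_n(f,h)\xi\bigr)(x):=e^{2i\pi nf(x)}\,\xi(h^{-1}x).
\]
This is a unitary representation, and it is strongly continuous because convergence in $A$ implies convergence in measure.

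\begin{proposition}\label{prop:FA}
The group $G$ has no finite Kazhdan set.
\end{proposition}

\begin{proof}
The constant function $1/(2n)$ belongs to $A$ and acts as $-\mathrm{Id}$ in $\pi_n$. So $\pi_n$ has no non-zero invariant vector. On the other hand, since $|e^{2i\pi t}-1|^2\le4\pi|t|$, the unit vector $\one$ satisfies
\[
\|\pi_n(f,h)\one-\one\|^2\le4\pi\,|nf|_1\qquad\text{for every }(f,h)\in G .
\]
By Lemma \ref{lem:dir}, a suitable choice of $n$ makes this as small as we wish on any given finite subset of $G$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}
We need one more observation.

\begin{fact}\label{fact:gen}
The functions $t\,(\one_C-\one_{C'})$, where $t\in\T$ and $C,C'$ are dyadic intervals of equal length, generate a dense subgroup of $A$.
\end{fact}

\begin{proof}
This subgroup contains every element of $A_r\cong\T^{2^r}$ whose coordinates add up to $0$. Let $f\in A_r$ have dyadic rational coordinates, with sum $\sigma$. Viewed as an element of $A_{r'}$ with $r'\ge r$, it has coordinate sum $2^{r'-r}\sigma$, which is $0$ in $\T$ for large $r'$. Such functions $f$ are dense in $A_r$, so the result follows from Lemma \ref{lem:A}(2).
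\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By Propositions \ref{prop:TA} and \ref{prop:FA}, the Polish group $G$ has Property (T) and no finite Kazhdan set.

Let $\varphi$ be a continuous homomorphism from $G$ to a locally compact group. The closure of $\varphi(H)$ is locally compact and extremely amenable. By Veech's theorem \cite{Ve}, every locally compact group acts freely on some compact space, so $\varphi(H)$ is trivial. The functions in Fact \ref{fact:gen} have the form $h\cdot a-a$, with $a=t\,\one_{C'}$. Hence $\varphi$ is trivial by Fact \ref{fact:normal}. This proves (3), and in particular $G$ is minimally almost periodic.

If $\pi_1(f,h)$ is the identity, then applying it to $\one$ gives $f=0$, and it follows that $h$ is the identity. This proves (2).

Finally, $A$ and $H$ are connected and amenable, hence so is $G$. Let $G'$ be the closed subgroup generated by two topological generators of $H$ and by $\alpha\one_{[0,1/2)}$, with $\alpha$ irrational. Then $G'$ contains $H$ and $K$, hence also $K^{[1]}$. Each function in Fact \ref{fact:gen} is a difference of two elements of $K^{[1]}$. So $G'=G$, which completes the proof of (1).
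\end{proof}

\section{A pro-discrete counterexample}\label{sec:B}

\subsection{An auxiliary ring}
We need a finitely generated ring without non-zero finite quotients, over which homogeneous linear systems with more unknowns than equations have non-zero solutions. The crossed product of a Sturmian system will do. Such algebras of quadratic growth are well known (see \cite{Ne}); we check directly the two properties that we use.

Fix an irrational number $\alpha\in(0,1)$. For $\ell\ge0$, the points $i\alpha$ with $|i|\le\ell$ cut $\T$ into $2\ell+1$ arcs, which we take closed on the left and open on the right. Let $D_\ell$ be the ring of all functions $\T\to\F_2$ which are constant on each of these arcs, and let $D:=\bigcup_\ell D_\ell$. Define
\[
R:=\bigoplus_{i\in\Z}D\,u^i,\qquad\text{with}\quad u\,d\,u^{-1}=d(\,\cdot-\alpha)\quad\text{for }d\in D .
\]
Over $\F_2$, the ring $D$ is spanned by $1$ and the translates of $\one_{[0,\alpha)}$ by multiples of $\alpha$. So $R$ is generated, as a unital ring, by $u$, $u^{-1}$ and $\one_{[0,\alpha)}$.

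\begin{fact}\label{fact:R1}
The only two-sided ideal of finite index in $R$ is $R$ itself.
\end{fact}

\begin{proof}
Let $\varphi$ be a homomorphism from $R$ onto a finite ring. Then $\varphi(u)^q=1$ for some $q\ge1$. Choose $\ell$ so large that each of the arcs defining $D_\ell$ is disjoint from its translate by $q\alpha$. If $d$ is the indicator function of such an arc, then
\[
\varphi(d)=\varphi(d)^2=\varphi(d\,u^qd\,u^{-q})=0 .
\]
Summing over the arcs gives $\varphi(1)=0$.
\end{proof}

\begin{fact}\label{fact:R2}
If $n>q$, then any system $\sum_{l=1}^nr_{il}\,c_l=0$, $1\le i\le q$, with coefficients $r_{il}\in R$ has a non-zero solution $(c_1,\dots,c_n)\in R^n$.
\end{fact}

\begin{proof}
The space $R_\ell:=\bigoplus_{|i|\le\ell}D_\ell\,u^i$ has dimension $(2\ell+1)^2$ over $\F_2$, and $R_bR_\ell\subseteq R_{b+\ell}$. Choose $b$ such that all the $r_{il}$ lie in $R_b$. The system defines an $\F_2$-linear map $R_\ell^{\,n}\to R_{b+\ell}^{\,q}$. For large $\ell$ we have $n(2\ell+1)^2>q(2b+2\ell+1)^2$, so this map is not injective.
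\end{proof}

Let $\Gamma:=\EL_3(R)$ be the discrete group generated by the elementary $3\times3$ matrices $E_{ij}(r)$, with $i\ne j$ and $r\in R$.

\begin{lemma}\label{lem:gamma}
The group $\Gamma$ has Property (T) and is minimally almost periodic.
\end{lemma}

\begin{proof}
By the theorem of Ershov and Jaikin-Zapirain \cite{EJ}, $\EL_n(R)$ has Property (T) for every $n\ge3$ and every finitely generated unital ring $R$. In particular, $\Gamma$ is finitely generated. Finitely generated linear groups are residually finite by Mal'cev's theorem. So it suffices to show that a normal subgroup $\Lambda$ of finite index in $\Gamma$ is equal to $\Gamma$.

The set $J:=\{r\in R\,;\ E_{ij}(r)\in\Lambda\text{ for all }i\ne j\}$ is an additive subgroup of finite index in $R$. It is a two-sided ideal, because $[E_{ij}(r),E_{jk}(s)]=E_{ik}(rs)$ for distinct $i,j,k$. Hence $J=R$ by Fact \ref{fact:R1}, and $\Lambda=\Gamma$.
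\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}
Let $M:=R^3$ be the discrete group of column vectors, with standard basis $v_1,v_2,v_3$. The group $\Gamma$ acts on $M$ on the left, and this action commutes with right multiplication by elements of $R$. We now set
\[
A:=M^{\N}\qquad\text{and}\qquad G:=A\rtimes\Gamma ,
\]
where $A$ has the product topology and $\Gamma$ acts diagonally. The group $G$ is the inverse limit of the countable discrete groups $M^n\rtimes\Gamma$. So it has a neighborhood basis of the identity made of open normal subgroups, and it is isomorphic to a closed subgroup of $S_\infty$.

For $v\in M$ and $a=(a_l)\in\F_2^{\N}$, write $v\otimes a:=(a_lv)_{l\in\N}\in A$. For $i\ne j$ and $r\in R$, we have
\begin{equation}\label{eq:elem}
(v_ir)\otimes a=E_{ij}(r)\cdot(v_j\otimes a)-v_j\otimes a .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:B}]
The elements \eqref{eq:elem} generate a dense subgroup of $A$. By Fact \ref{fact:normal} and Lemma \ref{lem:gamma}, $G$ is therefore minimally almost periodic.

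\smallskip
Next we prove Property (T), using the compact set $K:=\{v_1\otimes a\,;\ a\in\F_2^{\N}\}$. Since $R$ has characteristic $2$, we have $v_j=E_{1j}(1)E_{j1}(1)v_1$ for $j=2,3$. Together with \eqref{eq:elem}, this shows that $v\otimes a\in K^{[6]}$ for all $v\in M$ and $a\in\F_2^{\N}$.

Write $M$ as the union of an increasing sequence of finite subgroups $V_r$. The finite groups $A_r:=V_r^{\,r}\times\{0\}\times\{0\}\times\cdots$ increase, and their union is dense in $A$. Let $\nu_r$ be the distribution of $v\otimes a$, where $v\in V_r$ and $a\in\F_2^{\,r}$ are uniform and independent, and $a$ is extended by zeros. Let $\chi$ be a non-trivial character of $A_r$. As the elements $v\otimes a$ generate $A_r$, the set of all $a$ for which the character $v\mapsto\chi(v\otimes a)$ of $V_r$ is trivial is a proper subgroup of $\F_2^{\,r}$. The integral $\int\chi\,d\nu_r$ is the density of this subgroup, so it is at most $1/2$. Hence Lemma \ref{lem:T} applies with $m=6$ and $\beta=1/2$, and $G$ has Property (T).

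\smallskip
Finally, let $F=\{(x_1,\gamma_1),\dots,(x_k,\gamma_k)\}$ be a finite subset of $G$, with $x_i=(x_{i,l})_{l\in\N}$. Put $n:=3k+1$. By Fact \ref{fact:R2}, there is a non-zero $(c_1,\dots,c_n)\in R^n$ such that
\[
\sum_{l=1}^nx_{i,l}\,c_l=0\quad\text{in }M,\qquad\text{for }i=1,\dots,k .
\]
The homomorphism $\theta:A\to M$ defined by $\theta(y):=\sum_{l=1}^ny_l\,c_l$ is continuous, $\Gamma$-equivariant and non-zero. So $U:=\ker\theta\rtimes\Gamma$ is a proper open subgroup of $G$ containing $F$. Since $G$ is minimally almost periodic, $U$ has infinite index. The representation of $G$ on $\ell^2(G/U)$ thus has no non-zero invariant vector, while the unit vector $\delta_U$ is fixed by $F$. Hence $F$ is not a Kazhdan set.
\end{proof}

\begin{remark}
Each $G_n:=M^n\rtimes\Gamma$ is a quotient of $G$, so it is a discrete minimally almost periodic group with Property (T). The last step of the proof shows that $G_n$ cannot be generated by fewer than $n/3$ elements. Property (T) is preserved by infinite products \cite{Pe}, so $\prod_nG_n$ is one more Polish counterexample. In particular, strong Property (T) is not preserved by countable products of discrete minimally almost periodic groups.
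\end{remark}

\section{Some open questions}\label{sec:open}

The group of Theorem \ref{thm:B} is not topologically finitely generated. The group of Theorem \ref{thm:A} is, but we have only shown that it has an injective representation, and not that its topology is defined by its representations.

\begin{question}
Is there a counterexample to Bekka's conjecture which is a topologically finitely generated closed subgroup of the unitary group of $\ell^2$?
\end{question}

Both constructions rely on a large abelian normal subgroup.

\begin{question}
Does every topologically simple Polish group with Property (T) have a finite Kazhdan set?
\end{question}

\end{document}
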